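\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\minor}{\preccurlyeq}
\newcommand{\Base}{\mathcal{B}}
\newcommand{\Tri}{\overleftrightarrow{K}_{\!3}}
\newcommand{\Prism}{\mathit{Pr}}
\newcommand{\digon}[2]{\draw[->] (#1) to[bend left=22] (#2); \draw[->] (#2) to[bend left=22] (#1);}

\title{A sharp splitter theorem for\\ strongly $2$-connected digraphs}
\author{Claude}
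\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H$ be a butterfly-minor of $D$, both strongly $2$-connected. We prove that $D$ can be built from $H$ through strongly $2$-connected digraphs by five explicit operations, unless $D$ is a directed wheel, a directed prism or the square of a directed cycle. When $H$ has three vertices, one special first step may be required. None of the operations or exceptions can be omitted.

This corrects and sharpens a theorem stated by Hatzel, Kreutzer, Protopapas, Reich, Stamoulis and Wiederrecht. We show that their four operations miss infinitely many digraphs, supply the missing operation and the missing families, and replace two of their operations by narrower ones. Our proof does not rely on theirs.
\smallskip

\noindent\textbf{Keywords.} splitter theorem, butterfly-minor, strong $2$-connectivity, thin edges, braces
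\end{abstract}

\tableofcontents

\section{Introduction}

A generation theorem describes a class of graphs by a family of starting graphs and a list of operations. Whitney \cite{Whi} generated the $2$-connected graphs from cycles by attaching paths. Tutte \cite{Tut} generated the $3$-connected graphs from wheels by adding edges and splitting vertices. A \emph{splitter theorem} lets us prescribe the starting point. Seymour \cite{Sey} proved that a $3$-connected graph can be built from any of its $3$-connected minors by Tutte's operations and by enlarging wheels. By a refinement due to Coullard (see \cite{CO}), wheels need not be enlarged when the target is not itself a wheel, except possibly for the step from the smallest wheel to the next.

This paper gives the counterpart of the refined statement for digraphs. A digraph is \emph{strongly $2$-connected} if it has at least three vertices and deleting any one vertex leaves it strongly connected. A \emph{butterfly-minor} is obtained by deleting edges and vertices and by contracting edges whose tail has out-degree one or whose head has in-degree one. A \emph{digon} is a directed cycle of length two, and a graph is \emph{bidirected} by turning all its edges into digons.

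Hatzel, Kreutzer, Protopapas, Reich, Stamoulis and Wiederrecht \cite{HKP} introduced four operations, the basic, chain, collarette and bracelet augmentations. Their main theorem states that these suffice to build any strongly $2$-connected digraph from any of its strongly $2$-connected butterfly-minors. This statement is not correct. It fails for the regular tournament on five vertices, and every $3$-connected graph gives rise to further counterexamples (Proposition~\ref{prop:counter}). So we must first find what is missing, and then ask how far the list of operations can be cut down. We settle both questions.

\subsection{Our result: Five operations and three exceptional families}

By an \emph{augmentation} we mean one of the following operations, or its result. They are defined formally in Section~\ref{sec:five}; see also Figure~\ref{fig:gadgets}.
\begin{enumerate}[label=(\alph*)]
\item A \textbf{basic augmentation} performs at most two vertex splits and adds one edge.
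\item A \textbf{chain augmentation} replaces an edge by a bidirected path, after possibly splitting its ends.
\item A \textbf{collarette augmentation} subdivides both edges of a digon and joins the two new vertices by a bidirected path with at least one inner vertex.
\item A \textbf{ladder augmentation} adds one digon to a ladder attached at no more than two vertices.
\item A \textbf{fan augmentation} adds one vertex to a fan attached at two vertices.
\end{enumerate}
Operations (a) and (c) are those of \cite{HKP}. Operations (b) and (e) are special cases of their chain and bracelet augmentations. Operation (d) is the missing one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.5pt},t/.style={circle,draw,inner sep=1.7pt}]
\begin{scope}
\node[t,label=above:$u'$] (a) at (0,0) {}; \node[v] (b) at (0.8,0) {};
\node[v] (c) at (1.6,0) {}; \node[t,label=above:$v'$] (d) at (2.4,0) {};
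\digon{a}{b}\digon{b}{c}\digon{c}{d}
\end{scope}
\begin{scope}[xshift=3.8cm]
\node[t,label=above:$u$] (u) at (0,0) {}; \node[t,label=above:$v$] (w) at (2,0) {};
\node[v] (x) at (1,0.8) {}; \node[v] (y) at (1,-0.8) {}; \node[v] (z) at (1,0) {};
\draw[->] (u)--(x); \draw[->] (x)--(w); \draw[->] (w)--(y); \draw[->] (y)--(u);
\digon{x}{z}\digon{z}{y}
\end{scope}
\begin{scope}[xshift=7.2cm]
\node[t,label=above:$u$] (u) at (0,0) {}; \node[t,label=above:$v$] (w) at (2.6,0) {};
\node[v] (x1) at (0.8,0.6) {}; \node[v] (x2) at (1.8,0.6) {};
\node[v] (y1) at (0.8,-0.6) {}; \node[v] (y2) at (1.8,-0.6) {};
\draw[->] (u)--(x1); \draw[->] (x1)--(x2); \draw[->] (x2)--(w);
\draw[->] (w)--(y2); \draw[->] (y2)--(y1); \draw[->] (y1)--(u);
\digon{x1}{y1}\digon{x2}{y2}
\end{scope}
\begin{scope}[xshift=11.3cm]
\node[t,label=left:$y$] (y) at (0,-0.8) {}; \node[t,label=right:$x$] (x) at (2,0.8) {};
\node[v] (p1) at (0,0) {}; \node[v] (p2) at (1,0) {}; \node[v] (p3) at (2,0) {};
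\draw[->] (p1)--(p2); \draw[->] (p2)--(p3); \draw[->] (x)--(p1); \draw[->] (x)--(p2);
\draw[->] (p2)--(y); \draw[->] (p3)--(y);
\digon{y}{p1}\digon{p3}{x}
\end{scope}
\end{tikzpicture}
\caption{A chain of length $2$, a collarette of length $1$, a ladder of length $2$ and a fan of length $3$. Solid vertices are incident with no further edges.}
\label{fig:gadgets}
\end{figure}

Three families take the place of Tutte's wheels.
\begin{itemize}
\item The \emph{wheel} $W_n$, for $n\ge2$, consists of a directed cycle of length $n$, the \emph{rim}, and a \emph{hub} joined to every rim vertex by a digon.
\item The \emph{squared cycle} $C_n^2$, for $n\ge 3$, has vertex set $\mathbb Z_n$ and all edges $(i,i+1)$ and $(i,i+2)$.
\item The \emph{prism} $\Prism_n$, for $n\ge2$, has vertices $x_i,y_i$ and edges $(x_i,x_{i+1})$, $(y_{i+1},y_i)$, $(x_i,y_i)$ and $(y_i,x_i)$, where $i\in\mathbb Z_n$.
\end{itemize}
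Thus $W_2=C_3^2$ is the bidirected triangle $\Tri$, the digraph $C_4^2$ is the one called $A_4$ in \cite{Wie,HKP}, and $\Prism_2$ is the bidirected four-cycle. We call
\[
W_n\ (n\ge3),\qquad C_n^2\ (n\ge5),\qquad \Prism_n\ (n\ge3)
\]
\emph{exceptional}. Their \emph{predecessors} are $W_{n-1}$, $C_{n-2}^2$ and $\Prism_{n-1}$, respectively. The base class $\Base$ consists of the exceptional digraphs, $A_4$, and the bidirected cycles. All its members are strongly $2$-connected.

\begin{theorem}\label{thm:generation}
A digraph is strongly $2$-connected if and only if it can be obtained from a member of $\Base$ by a sequence of augmentations. No member of $\Base$ is an augmentation of a strongly $2$-connected digraph.
\end{theorem}

\begin{theorem}\label{thm:splitter}
Let $H$ be a butterfly-minor of $D$, where both are strongly $2$-connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D$ is not exceptional, then there are strongly $2$-connected digraphs $D_0,\dots,D_n$ with $D_0\cong H$ and $D_n\cong D$, each a butterfly-minor of the next, such that $D_i$ is an augmentation of $D_{i-1}$ for every $i\geq 1$, except that the first step may lead from $\Tri$ to $W_3$.
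\item If $D$ is exceptional, then $H$ is obtained from $D$ by passing to the predecessor zero or more times.
\end{enumerate}
\end{theorem}

The special first step is unavoidable (Remark~\ref{rem:first}). So is every operation, even for Theorem~\ref{thm:generation}. Each of the types (b)--(e) comes with a \emph{length}, and no length can be omitted either.

\begin{theorem}\label{thm:needed}
Fix a type of augmentation and, unless the type is basic, a length. Then infinitely many digraphs arise from a strongly $2$-connected digraph by an augmentation of this type and length, but from no strongly $2$-connected digraph by an augmentation of another type or length.
\end{theorem}

For proofs by induction the following consequences may be the most convenient. The first has no exceptions, and the second uses a single operation.

\begin{corollary}\label{cor:edge}
Let $H$ be a proper butterfly-minor of $D$, where both are strongly $2$-connected.
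\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an edge $e$ such that butterfly-contractions alone turn $D-e$ into a strongly $2$-connected digraph with a butterfly-minor $H$.
\item Suppose that $D$ has no digon or that its underlying graph is $3$-connected. Then $D$ is a basic augmentation of a strongly $2$-connected digraph with a butterfly-minor $H$, unless $D$ is exceptional or is spanned by one ladder or fan together with its terminals.
\end{enumerate}
\end{corollary}

To deduce Theorem~\ref{thm:generation} we need two more facts. The first is due to Wiederrecht, and the second is proved in Section~\ref{sec:preserve}.

\begin{theorem}[\cite{Wie}]\label{thm:wiederrecht}
Every strongly $2$-connected digraph has $A_4$ or a bidirected cycle of length at least three as a butterfly-minor.
\end{theorem}

\begin{theorem}\label{thm:preserve}
Every augmentation of a strongly $2$-connected digraph $H$ is strongly $2$-connected and has $H$ as a proper butterfly-minor.
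\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
The generated digraphs are strongly $2$-connected by Theorem~\ref{thm:preserve}. Conversely, let $D\notin\Base$ be strongly $2$-connected. Apply Theorem~\ref{thm:splitter}(i) to a butterfly-minor given by Theorem~\ref{thm:wiederrecht}. If the first step leads to $W_3$, start from $W_3\in\Base$ instead. The last assertion is part of Lemma~\ref{lem:base}.
\end{proof}

\subsection{Related splitter theorems}

Strongly $2$-connected digraphs correspond to braces with a distinguished perfect matching, and butterfly-minors correspond to matching minors that respect this matching; see \cite{RST} for the underlying translation. McCuaig \cite{McC} proved a splitter theorem for braces, with biwheels, prisms and M\"obius ladders as exceptions. Carvalho, Lucchesi and Murty \cite{CLM} approached it from the larger graph. They find a \emph{thin} edge, whose deletion leaves a brace once vertices of degree two are bicontracted, and then study the parallel edges that this creates.

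These theorems do not give ours, because the edge they remove may lie in the distinguished matching. The chain augmentations of unbounded length are a symptom of this. Our strategy nevertheless follows \cite{CLM}, and Lemma~\ref{lem:sep} is the digraph form of a known fact about tight cuts. Besides the operations credited above, we take from \cite{HKP} the idea of making two paths \emph{laced}, which is used in Claim~\ref{cl:exists}. As reported in \cite{HKP}, McCuaig announced a generation theorem for strongly $2$-connected digraphs in an unpublished manuscript. We have not seen it.

\section{Preliminaries}

Digraphs are finite and have no loops or parallel edges, but may have digons. Paths and cycles in digraphs are directed. We write $u\to v$ if $(u,v)$ is an edge. For a vertex set $X$, the sets $N^+(X)$ and $N^-(X)$ consist of the out-neighbours and in-neighbours of $X$ outside $X$, and $d^+$, $d^-$ denote out- and in-degrees. A \emph{neighbour} is an in- or out-neighbour. We write $X-v$ and $X+v$ for $X\setminus\{v\}$ and $X\cup\{v\}$. The \emph{dual} of a statement is obtained by reversing all edges. Our three families and five types of augmentations are invariant under reversal.

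From now on \emph{strong}, \emph{$2$-strong} and \emph{minor} abbreviate strongly connected, strongly $2$-connected and butterfly-minor. We write $H\minor G$ if $H$ is isomorphic to a minor of $G$. In a $2$-strong digraph $D$ all in- and out-degrees are at least two. Moreover, $D$ stays strong if we delete one or both edges between two vertices $u$ and $v$, since $D-u$ is strong and $u$ keeps an in- and an out-neighbour.

\paragraph{Merging.}
To \emph{merge} a set $X$ into a vertex $c\notin X$ is to identify $X$ with $c$ and discard loops and repeated edges. A \emph{contraction} merges a vertex into its only out-neighbour or into its only in-neighbour. We use the following elementary facts and their duals.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Let each vertex of $X$ select one out-edge, so that the selected edges contain no cycle. After deleting the other out-edges of these vertices, contractions merge each of them into the vertex outside $X$ to which the selected edges lead. In particular, if $N^+(X)\subseteq\{c\}$ and every vertex of $X$ reaches $c$, then merging $X$ into $c$ gives a minor.
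\item\label{M2} A strong minor of $G$ is a minor of a strong component of $G$, because contractions create no new cycles.
\item\label{M3} If $H\minor G$ is $2$-strong and $|V(H)|=|V(G)|$, then $G$ is $2$-strong.
\end{enumerate}

\paragraph{Separations.}
A \emph{separation} $(X,c,Y)$ is a partition of the vertex set into $X$, $\{c\}$ and $Y$ with no edge from $X$ to $Y$. It is \emph{proper} if $X,Y\ne\emptyset$. A digraph on at least three vertices is $2$-strong exactly when it has no proper separation. For a separation of $G$, let $G/X$ and $G/Y$ be the results of merging $X$ and $Y$, respectively, into $c$.

\begin{lemma}\label{lem:sep}
Let $(X,c,Y)$ be a separation of $G$ and let $H\minor G$ be $2$-strong. Then $H\minor G/X$ or $H\minor G/Y$. In particular, a contraction preserves all $2$-strong minors.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|+|E(G)|$. We may assume that the separation is proper, so $G\not\cong H$. If $H\minor G-c$, then by \ref{M2} it is a minor of $G[X]\subseteq G/Y$ or of $G[Y]\subseteq G/X$. If $H$ is a minor of a proper subgraph containing $c$, we apply induction to that subgraph. So we may assume that $G$ is strong and that $H\minor G'$, where $G'$ arises from $G$ by one contraction. By duality, let this contraction merge $p$ into its only out-neighbour $q$.

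If $p\ne c$, then $(X-p,c,Y-p)$ is a separation of $G'$. If $p=c$, then $q\in Y$ as $G$ is strong, and $(X,q,Y-q)$ is a separation of $G'$. Let $Z\in\{X,Y\}$ be the side that lost a vertex, and let $Z'$ be the other side. Merging what is left of $Z$ in $G'$ gives a subgraph of $G/Z$. The vertex $p$ still has out-degree one in $G/Z'$, and contracting its out-edge gives $G'/Z'$. So the claim follows by induction.

For the last assertion, take $X=\{p\}$ and $c=q$, and note that $G/Y$ has only two vertices.
\end{proof}

\paragraph{The bipartite graph.}
For a digraph $G$, let $\widehat G$ be the bipartite graph with vertices $v^+,v^-$ for $v\in V(G)$, an edge $u^+v^-$ for each edge $(u,v)$, and the \emph{matching edges} $v^+v^-$. We identify the edges of $G$ with the non-matching edges of $\widehat G$. For $X\subseteq V(G)$, the set $\{x^+\mid x\in X\}$ has $|X|+|N^+(X)|$ neighbours. A contraction in $G$ corresponds to a \emph{bicontraction} in $\widehat G$, which identifies a vertex of degree two with both its neighbours.

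\section{The operations and the strategy}\label{sec:operations}

Our main tool records how a digraph collapses when one edge is deleted.

\paragraph{Frames.}
A \emph{frame} of a digraph $K$ is a tuple $F=(e,A,a,B,b)$. Here $e=(s,t)$ is an edge, $A$ and $B$ are disjoint vertex sets, and $a,b$ are possibly equal vertices of $R:=V(K)\setminus(A\cup B)$. We require that
\begin{enumerate}[label=(F\arabic*)]
\item in $K-e$ we have $N^+(A)\subseteq\{a\}$ and $N^-(B)\subseteq\{b\}$;
\item $s\in A$, or $A=\emptyset$ and $s=a$; likewise $t\in B$, or $B=\emptyset$ and $t=b$;
\item in $K-e$ every vertex of $A$ reaches $a$, and $b$ reaches every vertex of $B$.
\end{enumerate}
The last condition is automatic if $K$ is $2$-strong. The letters $e,s,t,A,a,B,b,R$ always refer to the frame under discussion. The \emph{quotient} $K/F$ is obtained from $K-e$ by merging $A$ into $a$ and $B$ into $b$. By \ref{M1} it is a minor of $K-e$.

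Each edge $(u,v)$ of $K/F$ \emph{lifts} to a $u$-$v$-path in $K-e$ with inner vertices in $A\cup B$. This path meets $B$ only if $u=b$, and meets $A$ only if $v=a$.

\begin{lemma}\label{lem:small}
Let $F$ be a frame of $K$ with $2$-strong quotient, and let $(X,c,Y)$ be a separation of $K-e$. Then $X\cap R\subseteq\{b\}$ or $Y\cap R\subseteq\{a\}$. If $B=\emptyset$, then $X\cap R=\emptyset$ or $Y\cap R\subseteq\{a\}$.
\end{lemma}
\begin{proof}
Otherwise there are $x\in X\cap R$ and $y\in (Y\cap R)-a$ such that $x\ne b$ or $B=\emptyset$. Take an $x$-$y$-path in $K/F$ that does not have the image of $c$ as an inner vertex. Its lift meets $A$ only if $a$ is an inner vertex, and meets $B$ only if $b$ is an inner vertex. So the lift is an $x$-$y$-walk in $K-e-c$, a contradiction.
\end{proof}

Suppose that $A=\{s\}$ and $B=\{t\}$. In $\widehat K$, the vertex $s^+$ has the neighbours $t^-,s^-,a^-$, and $t^-$ has the neighbours $s^+,t^+,b^+$. We call $s^-,a^-,t^+,b^+$ the \emph{corners}. An edge between two corners is a \emph{cross edge}. An edge from a corner to a vertex other than $s^+$, $t^-$ and the corners is an \emph{outer edge}.

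\begin{lemma}\label{lem:criterion}
Let $F$ be a frame of $K$ with $2$-strong quotient $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A=\{s\}$ and $B=\emptyset$, then $K$ is $2$-strong if and only if $d^-(s),d^-(a)\ge2$.
\item If $A=\{s\}$ and $B=\{t\}$, then $K$ is $2$-strong if and only if every corner has degree at least three and is incident with an outer edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:small}, a proper separation $(X,c,Y)$ of $K$ has $X=\{s\}$ or $Y\subseteq\{s,a\}$. As $N^+(s)=\{a,t\}$ and $N^-(\{s,a\})=N_H^-(a)$, only $Y=\{s\}$ and $Y=\{a\}$ are possible.

(ii) By Lemma~\ref{lem:small} and $|V(K)|\ge5$, the digraph $K$ is $2$-strong if and only if $|N^+(X)|\ge2$ for every non-empty $X\subseteq\{s,t,b\}$ and the dual condition holds. The inequality always holds for $X=\{s\}$. It also holds if $t,b\in X$, since then the image of $N^+(X)$ in $H$ contains $N^+_H(b)$. For $X=\{t\}$ and $X=\{b\}$ it says that $t^+$ and $b^+$ have degree at least three. For $X=\{s,t\}$ and $X=\{s,b\}$ it says that each of them has a neighbour that is not adjacent to $s^+$.
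\end{proof}

\paragraph{Splits.}
An \emph{out-split} at $u$ chooses at least two, but not all, of the out-edges of $u$. It then adds a new vertex $u'$ and the edge $(u,u')$, and \emph{moves} the chosen edges so that their tail becomes $u'$. Dually, an \emph{in-split} at $v$ adds a vertex $v'$ and the edge $(v',v)$, and moves some in-edges of $v$ to $v'$. To \emph{prepare} a pair $(u,v)$ is to perform an out-split at $u$, an in-split at $v$, both, or neither. We put $u':=u$ if there is no out-split, and $v':=v$ if there is no in-split.

\paragraph{Ladders and fans.}
A \emph{ladder} of length $m\ge1$ with \emph{terminals} $u,v$, possibly equal, consists of $2m$ further vertices $x_1,\dots,x_m,y_1,\dots,y_m$. The edges incident with these vertices must be exactly those of the walks $ux_1\dots x_mv$ and $vy_m\dots y_1u$ and of the digons $x_iy_i$. A ladder of length $0$ is a digon on its terminals.

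A \emph{fan} of length $m\ge1$ with terminals $x\neq y$ consists of $m$ further vertices $p_1,\dots,p_m$. The edges incident with them must be exactly those of the path $yp_1\dots p_mx$ and all edges $(x,p_i)$ and $(p_i,y)$.

\subsection{The five types of augmentations}\label{sec:five}

\paragraph{Basic augmentation:} Prepare a pair $(u,v)$ of possibly equal vertices and add the edge $(v',u')$. This edge must not be a loop and must not be present already.

\paragraph{Chain augmentation of length $k\ge1$:} Take an edge $(u,v)$ and prepare $(u,v)$ so that every split performed moves this edge. Then replace the edge $(u',v')$ by a bidirected path between $u'$ and $v'$ with $k$ new inner vertices.

\paragraph{Collarette augmentation of length $k\ge1$:} Replace a digon on $u,v$ by a cycle $uxvyu$ with new vertices $x,y$, and join $x$ and $y$ by a bidirected path with $k$ new inner vertices.

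\paragraph{Ladder augmentation of length $m\ge1$:} Replace a ladder of length $m-1$ by one of length $m$ with the same terminals.

\paragraph{Fan augmentation of length $m\ge2$:} Replace a fan of length $m-1$ by one of length $m$ with the same terminals $x$ and $y$.

\subsection{Augmentations are strongly \texorpdfstring{$2$}{2}-connected}\label{sec:preserve}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
A basic augmentation has a frame with edge $(v',u')$ and quotient $H$, in which $A\cup B$ is the set of new vertices. Without splits there is nothing to prove. With one split we apply Lemma~\ref{lem:criterion}(i) or its dual. With two splits all corners have degree at least three, and there is at most one cross edge because $\widehat H$ is simple. So Lemma~\ref{lem:criterion}(ii) applies.

A fan augmentation has the frame $((p_1,y),\{p_1\},p_2,\emptyset,y)$ with quotient $H$, and Lemma~\ref{lem:criterion}(i) applies. A ladder augmentation has the frame $((x_1,y_1),\{x_1\},x_2,\{y_1\},y_2)$ with quotient $H$, where $x_2=y_2=v$ if $m=1$. All corners have degree at least three, and the only cross edges are $y_1^+x_1^-$ and $y_2^+x_2^-$. So Lemma~\ref{lem:criterion}(ii) applies.

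To \emph{subdivide} a digon is to replace it by a longer bidirected path. This keeps a digraph $2$-strong, since deleting the digon leaves it strong. A collarette augmentation is a ladder augmentation of length one followed by a subdivision of the new digon. A chain augmentation is a basic augmentation adding $(v',u')$ followed by a subdivision of the digon $u'v'$, unless $(v',u')$ is present already. In that case there is no split, and we subdivide the digon $uv$ and add $(v,u)$ again.

Finally, in a chain or collarette augmentation delete the edge from $v'$ or $y$ to the adjacent inner vertex of the path. The inner vertices can then be contracted one after another, followed by the remaining new vertices. This gives $H$.
\end{proof}

The proof shows that each augmentation is undone by deleting one edge and contracting. The same is true of the passage from an exceptional digraph to its predecessor. In a wheel, delete an edge at the hub and contract its end on the rim. Call the edges $(i,i+1)$ of a squared cycle and the edges $(x_i,y_i)$, $(y_i,x_i)$ of a prism \emph{rungs}. Deleting a rung and contracting both its ends gives the predecessor.

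\subsection{Why each type and each exception is needed}\label{sec:needed}

Given an edge $(s,t)$ of a $2$-strong digraph, delete it, merge $s$ into its other out-neighbour if $d^+(s)=2$, and merge $t$ into its other in-neighbour if $d^-(t)=2$. We call the edge \emph{clean} if this creates no loop and no repeated edge. The edge added by a basic augmentation is clean. On the other hand,
\begin{equation}\label{eq:dirty}
\parbox{0.85\textwidth}{if $N^+(s)=\{t,a\}$, and either $a\to s$ or $s$ and $a$ have a common in-neighbour, then $(s,t)$ is not clean.}
\end{equation}

\begin{lemma}\label{lem:base}
The digraph $A_4$ and the bidirected cycles have no proper $2$-strong minor. An exceptional digraph has no clean edge, no vertex with only two neighbours, no fan, and no ladder of positive length. Hence no member of $\Base$ is an augmentation of a $2$-strong digraph.
\end{lemma}
\begin{proof}
After an edge is deleted from $A_4$ or a bidirected cycle, contractions reduce it to two vertices. So the first assertion follows from Lemma~\ref{lem:sep}.

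In an exceptional digraph, \eqref{eq:dirty} or its dual applies to every edge except the rungs. For the rung $(0,1)$ of a squared cycle, the edges $(-1,0)$ and $(1,2)$ become parallel. For the rung $(x_1,y_1)$ of a prism, $(y_1,x_1)$ and $(y_2,x_2)$ become parallel. The other rungs are symmetric to these. Every vertex has at least three neighbours, which also excludes fans of length one.

Longer fans and ladders of positive length contain a digon whose ends have a common neighbour. Exceptional squared cycles and prisms have no such digon. In an exceptional wheel every digon contains the hub, which has in-degree at least three. So there is no ladder of positive length, and no fan, as both its terminals would be the hub.
\end{proof}

Let $J$ be one of the four structures in Figure~\ref{fig:gadgets}, of any positive length, and let $\Gamma$ be a $3$-connected graph. Let $\Gamma[J]$ be obtained by replacing each edge of $\Gamma$ by a copy of $J$ attached at the two ends of that edge. The vertices of $\Gamma$ are \emph{old}. They have in- and out-degree at least three, and all other vertices have in- and out-degree two.

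\begin{proof}[Proof of Theorem~\ref{thm:needed}]
A complete digraph on at least four vertices is a basic augmentation of a $2$-strong digraph. It is of no other type, since it has no vertex of in-degree two.

For the other types we take $\Gamma[J]$, with $J$ of the given type and length. It arises from the bidirected graph $\Gamma$ by subdividing digons and by augmentations, so it is $2$-strong. If $J$ is not a chain, the last step can be taken to be of the given type and length. If $J$ is a chain, replace one copy by a single edge; the result is $2$-strong because $\Gamma$ minus an edge is $2$-connected. It remains to exclude all other types and lengths.

No edge is clean. Indeed, \eqref{eq:dirty} or its dual applies to all edges except those in the digons of a ladder. For such an edge, the opposite edge becomes a loop or a repeated edge.

Suppose that $J$ is a chain or a collarette. The underlying graph has no triangle, which excludes ladder and fan augmentations. After a chain or collarette augmentation, the inner vertices of the new bidirected path have two neighbours and its ends have at least three. So this path is the bidirected path of a copy of $J$, which determines the length. If $J$ is a chain, every edge lies in a digon, which excludes a collarette augmentation. If $J$ is a collarette, both ends of the path have in- and out-degree two, so in a chain augmentation both would come from splits. But the in-neighbour of one end off the path is the out-neighbour of the other end. The splits would thus be at the same vertex, which is not allowed.

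Suppose that $J$ is a ladder, or a fan of length at least two. Every vertex has at least three neighbours, which excludes chain and collarette augmentations. Any fan or ladder of positive length lies within one copy of $J$ and has no old vertex, apart from its terminals. If $J$ is a fan, every digon has an old end, so there is no such ladder. If $J$ is a ladder, then
\begin{equation}\label{eq:triangle}
p\to q\to r\text{ and }p\to r\text{ imply that $q$ is old,}
\end{equation}
so there is no fan of length at least two. Finally, a ladder or fan has at most two neighbours outside itself. This forces it to be the whole copy of $J$, which determines the length.
\end{proof}

We now compare our operations with those of \cite{HKP}. Their chain augmentation subdivides an edge $(u,v)$ and adds a $v'$-$u'$-path that runs backwards through the subdivision vertices. Unlike ours, it allows a split that does not move $(u,v)$. Their bracelet augmentation applies, under further conditions, to edges $(x,w),(w,y)$ with $d^+(w)=d^-(w)=2$. It subdivides another edge at $w$ by a vertex $z$ and adds $(x,z)$ and $(z,y)$. Their proof also uses collarettes without inner vertices, which are our ladder augmentations of length one, and we count these among their operations. Their base class consists of $A_4$ and the bidirected cycles.

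\begin{proposition}\label{prop:counter}
Let $D$ be $C_5^2$, or $\Gamma[J]$ for a ladder $J$ of length at least two. Then no operation of \cite{HKP} produces $D$ from a $2$-strong digraph. Hence both the generation theorem and the splitter theorem of \cite{HKP} fail for $D$.
\end{proposition}
\begin{proof}
The tournament $C_5^2$ has no digon, and all its in- and out-degrees are two. A collarette contains a digon. A bracelet augmentation creates an in- or out-degree of at least three, and so does a basic or chain augmentation with fewer than two splits. A split requires a digraph with at least four vertices, so two splits give at least six vertices.

For $\Gamma[J]$, the proof of Theorem~\ref{thm:needed} excludes everything except bracelet augmentations and chain augmentations with a split that does not move $(u,v)$. Both create vertices with $p\to q\to r$, $p\to r$ and $d^-(q)=2$, contrary to \eqref{eq:triangle}.

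These digraphs are not in the base class of \cite{HKP}, and by Theorem~\ref{thm:wiederrecht} they have a member of it as a proper minor.
\end{proof}

One place where the argument of \cite{HKP} breaks down is Case~2 of its final proof. There two paths $P_2$ and $Q_1$ are concatenated, and the result is treated as a path. For $H=\Prism_2$ and $D=\Prism_3$ it can be a digon.

\subsection{Outline of the proof}

We say that $D$ \emph{covers} $H$ if both are $2$-strong, $H$ is isomorphic to a proper minor of $D$, and every $2$-strong $K$ with $H\minor K\minor D$ is isomorphic to $H$ or $D$. Any two comparable $2$-strong digraphs are linked by a sequence of covers. So most of the work lies in the following theorem.

\begin{theorem}\label{thm:cover}
If $D$ covers $H$, then $D$ is an augmentation of $H$, or $D$ is exceptional and $H$ is its predecessor.
\end{theorem}

Throughout Sections~\ref{sec:frames} and~\ref{sec:cases} we assume that $D$ covers $H$, and we put $d:=|V(D)|-|V(H)|$. By Theorem~\ref{thm:preserve} and \ref{M3}, this assumption has the following consequences.
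\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $H\minor K\minor D$ and $|V(H)|<|V(K)|<|V(D)|$, then $K$ is not $2$-strong.
\item\label{C2} An augmentation of $H$ that is a minor of $D$ is isomorphic to $D$.
\item\label{C3} A proper minor $K$ of $D$ with $H\minor K$ and $|V(K)|=|V(H)|$ is isomorphic to $H$.
\end{enumerate}

In Section~\ref{sec:frames} we show that $H$ is the quotient of a frame of $D$, and that in a well-chosen frame the set $A$ is a bidirected path. Section~\ref{sec:cases} then distinguishes three cases. If $d\ge3$, the frame yields a chain or a collarette. If $d=1$ or $d=2$, a loop or repeated edge in the quotient points to another edge that can be deleted. Following such edges traces out a fan or a wheel when $d=1$, and a ladder, a prism or a squared cycle when $d=2$. Section~\ref{sec:final} shows how to bypass the exceptional digraphs.

\section{Frames of a cover}\label{sec:frames}

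An \emph{$H$-frame} is a frame of $D$ whose quotient is isomorphic to $H$, and we identify the quotient with $H$. It is \emph{two-sided} if $A,B\ne\emptyset$. Every $H$-frame has $|A|+|B|=d$. Since $D-a$ and $D-s$ are strong,
\begin{equation}\label{eq:reach}
\text{every vertex of $A-s$ reaches $s$ in $D[A]$ and reaches $a$ in $D[A+a]-s$.}
\end{equation}

\subsection{Existence of frames}

\begin{lemma}\label{lem:grow}
Let $F$ be any frame of $D$ and let $(X,c,Y)$ be a proper separation of $D/F$. Then $a\in X+c$ and $b\in Y+c$, and $(X\cup A,c,Y\cup B)$ is a separation of $D-e$ with $s\in X\cup A$ and $t\in Y\cup B$. Consequently $(e,X\cup A,c,B,b)$ and $(e,A,a,Y\cup B,c)$ are frames, with quotients $(D/F)/X$ and $(D/F)/Y$.
\end{lemma}
\begin{proof}
Add $A$ to $X$ if $a\in X+c$, and to $Y$ otherwise. Add $B$ to $Y$ if $b\in Y+c$, and to $X$ otherwise. By (F1) this gives a proper separation of $D-e$. As $D$ has none, $e$ goes from its first side to its second. By (F2) this forces $a\in X+c$ and $b\in Y+c$, and the rest follows.
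\end{proof}

\begin{lemma}\label{lem:exists}
There is an $H$-frame. If $d\ge2$, there is a two-sided $H$-frame.
\end{lemma}
\begin{proof}
No contraction is possible in $D$, so $H\minor D-e$ for some edge $e$. Among the frames $F$ with $H\minor D/F$, take one with $|A|+|B|$ maximum. By Lemmas~\ref{lem:sep} and~\ref{lem:grow} its quotient is $2$-strong, so $F$ is an $H$-frame.

Let $d\ge2$ and suppose that $F$ is not two-sided. By duality let $B=\emptyset$ and $|A|=d$. By \eqref{eq:reach} there is an edge $f=(p,s)$ with $p\in A$, and $F$ is also a frame of $D-f$ with quotient $H$. Choose a frame $F'=(f,A',a',B',b')$ of $D$ with
\[
A'\subseteq A\quad\text{and}\quad B'\subseteq A+a,
\]
and subject to this with $|A'|+|B'|$ maximum. Note that $s\notin A'$ and $p\notin B'$, and hence $a'\in A+a$. Put $G:=D/F'$ and $S:=R-a$.

We show that $H\minor G$. Let $a^*$ be the image of $a$ in $G$. If $a\in B'$, then a $p$-$a$-path in $D[A+a]-s$ enters $B'$ from $A$, so $b'\in A$. Thus $a^*\notin S$ in any case. The digraph $G$ contains $H-a=D[S]$ and an edge from $a^*$ to each vertex of $N_H^+(a)$. For $w\in N^-_H(a)$, take a $w$-$a$-path in $D-f$ with inner vertices in $A$. If it meets $B'$, it contains $b'$. So its image is a $w$-$a^*$-walk in $G$ that meets $S$ only in $w$. Hence every such $w$ has an out-neighbour that reaches $a^*$ in $G-S$. Applying \ref{M1} along shortest paths to $a^*$ in $G-S$ gives $H\minor G$.

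Suppose that $G$ has a proper separation $(X,c,Y)$. Then $(X\cup A',c,Y\cup B')$ is a separation of $D-f$ by Lemma~\ref{lem:grow}. Lemma~\ref{lem:small}, applied to the frame $F$ of $D-f$, gives $X\cup A'\subseteq A$ or $Y\cup B'\subseteq A+a$. By Lemma~\ref{lem:grow} this contradicts the choice of $F'$. So $G$ is $2$-strong, and $F'$ is an $H$-frame.

Now $|A'|+|B'|=d$ and $A'\subseteq A-s$, so $B'\neq\emptyset$. If $A'=\emptyset$, then $B'=(A+a)-p$. As $p$ has an out-edge other than $f$, this gives $b'=p$. But then $(S,p,B')$ is a proper separation of $D$. So $F'$ is two-sided.
\end{proof}

\subsection{A largest side is a bidirected path}

\begin{lemma}\label{lem:path}
Let $F$ be a two-sided $H$-frame with $|A|$ maximum. Then $A$ can be ordered as $z_0=s,z_1,\dots,z_k$ so that $N^+(z_i)=\{z_{i-1},z_{i+1}\}$ for all $i$, where $z_{-1}:=t$ and $z_{k+1}:=a$. Moreover, $z_k$ has an in-neighbour in $R-b$, and no other vertex of $A$ has one.
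\end{lemma}
\begin{proof}
Let $D'$ be obtained from $D-e$ by merging $A$ into $a$. It is the quotient of the frame $(e,A,a,\emptyset,t)$, and $H\minor D'$.

\begin{claim}\label{cl:reach}
Let $c\in V(D')$. In $D'-c$ every vertex reaches every vertex of $R-c$, and every vertex of $B-c$ is reachable from $\{b,t\}-c$.
\end{claim}
\begin{claimproof}
For the second part, take a path from $R-c$ in $D-c$ and consider its last entry into $B$.

If the first part fails, $D'$ has a proper separation $(X,c,Y)$ with $Y\cap R\ne\emptyset$. By Lemma~\ref{lem:grow} we have $a\in X+c$ and $t\in Y$, and $(X\cup A,c,Y)$ is a separation of $D-e$. So $X\subseteq B+b$ by Lemma~\ref{lem:small}.

Suppose that $b\in X$. As $b$ reaches $t$ in $D[B+b]$, we get $c\in B$. Hence $a\in X$, and so $a=b$. Then $(e,A\cup X,c,B\cap Y,c)$ is a two-sided frame. Like $F$, it shrinks $(A\cup B)+a$ to one vertex, so it is an $H$-frame.

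Suppose that $b\notin X$. Then $X\subseteq B$ and $c=a$, and $(e,A\cup X,a,B\cap Y,b)$ is a two-sided frame. The edges of $D-e$ entering $X$ come from $B+b$, those leaving $X$ go to $A+a$, and there are edges of both kinds. So in either quotient the edges at $X$ contribute just the edge $(b,a)$ if $a\ne b$, and nothing otherwise. Again we have an $H$-frame.

Both cases contradict the maximality of $|A|$.
\end{claimproof}

\begin{claim}\label{cl:noedge}
For $p\in R-b$, the digraph $D'+(p,t)$ is not a minor of $D$.
\end{claim}
\begin{claimproof}
Deleting a vertex $c\ne p$ leaves this digraph strong by Claim~\ref{cl:reach}. The same holds for $c=p$, since then $b$ still reaches all of $B$. So the digraph is $2$-strong, and \ref{C1} applies.
\end{claimproof}

Call a minor $K$ of $D$ \emph{straight} if it has vertex set $R\cup B\cup Z$, where $Z=\{z_0,\dots,z_k\}$ and $k\ge0$, such that
\begin{itemize}
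\item $N^+(z_i)=\{z_{i-1},z_{i+1}\}$ for all $i$, where $z_{-1}:=t$ and $z_{k+1}:=a$;
\item deleting $(z_0,t)$ and merging $Z$ into $a$ gives $D'$;
\item $z_k$ has an in-neighbour $p\in R-b$;
\item if $a=b$, then $a$ has an in-neighbour in $R$.
\end{itemize}

\begin{claim}\label{cl:exists}
A straight minor with $z_0=s$ can be obtained from $D$ by deleting and contracting edges with tail in $A$.
\end{claim}
\begin{claimproof}
If $a\ne b$, let $L$ be a shortest path from $R-b$ to $s$ in $D-b$, and let $L'$ be the one-vertex path $a$. If $a=b$, Menger's theorem gives disjoint paths $L$ and $L'$ from $R-a$ to $s$ and to $a$, with no inner vertex in $R$. As $B$ can be entered only from $b$ or $s$, in both cases all inner vertices lie in $A$. Let $p$ be the first vertex of $L$.

Take a path $Q$ in $D[A+a]$ from $s$ to $L'$ that meets $L'$ only in its last vertex and has as few edges outside $L$ as possible. Let $Q_0,\dots,Q_k$ be the components of $Q\cap(L-p)$ in their order along $Q$. Then $Q_0$ is the single vertex $s$. The component $Q_{i+1}$ precedes $Q_i$ on $L$, since otherwise we could reroute $Q$ along $L$ between them. Let $z_i$ be the last vertex of $Q_i$.

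Each other vertex of $A$ selects an out-edge. It takes its edge on $L$ if it lies on $L$, and otherwise its edge on $Q\cup L'$ if it lies there. The remaining vertices take the first edge of a shortest path in $D[A+a]$ to $L\cup Q\cup L'$. Each $z_i$ keeps only its out-edge on $Q$ and its out-edge on $L$, where $e$ serves as the latter for $z_0$. Now apply \ref{M1}. The two edges of $z_i$ end in $z_{i+1}$ and $z_{i-1}$. The first edge of $L$ becomes $(p,z_k)$, and the first edge of $L'$, if any, gets the head $a$. Edges with tail outside $A$ change only in that their heads move within $A+a$. So the result is straight.
\end{claimproof}

Let $K$ be any straight minor with $k$ minimum. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{No $z_i$ with $i<k$ has an in-neighbour in $R-b$.} Otherwise use \ref{M1} to merge $z_{i+1},\dots,z_k$ into $a$.
\item \emph{The vertex $z_0$ has an in-neighbour outside $Z$.} Otherwise $k\ge1$, and we contract $z_0$ into its only in-neighbour $z_1$.
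\item \emph{The set $Z$ has an in-neighbour other than $p$.} Otherwise use the dual of \ref{M1} along the path $pz_k\dots z_0$ to merge $Z$ into $p$. This gives $D'+(p,t)$, contrary to Claim~\ref{cl:noedge}.
\item \emph{The vertex $a$ has an in-neighbour outside $Z$.} Otherwise $a\ne b$. Contract the edge $(z_k,a)$ and call the resulting vertex $a$. This gives $D'+(a,t)$ if $k=0$, and a smaller straight minor with $p=a$ if $k\ge1$.
\end{enumerate}

We check that $K-c$ is strong for every vertex $c$. First let $c\notin Z$. Paths of $D'-c$ lift to $K-c$, and every vertex of $Z$ reaches $\{a,t\}-c$. So every vertex reaches all of $R-c$ by Claim~\ref{cl:reach}. If $c\ne p$, then $Z$ is reachable from $R-c$ through $p$. If $c=p$, then $b$ reaches all of $B$, and $Z$ is reachable from $R-c$ by (c). Hence $t$ is reachable unless $t=c$, and so is all of $B-c$ by Claim~\ref{cl:reach}.

Now let $c\in Z$. We first show that $K-Z$ is strong. In $K-Z-a=D'-a$ every vertex reaches all of $R-a$, and $a$ has an out-neighbour there. If $a=b$, then $a$ has an in-neighbour in $R-a$ and reaches all of $B$. If $a\ne b$, then $b\in R-a$ reaches all of $B$, and $a$ is reachable by (d). So $K-Z$ is strong. Each of the at most two bidirected paths formed by $Z-c$ contains $z_0$ or $z_k$, and these have in- and out-neighbours outside $Z$. So $K-c$ is strong.

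Thus $K$ is $2$-strong, contains $H$ and has more vertices than $H$. Hence $K\cong D$ and $k+1=|A|$. The minor from Claim~\ref{cl:exists} therefore also has minimum $k$, so it too is isomorphic to $D$. Nothing was deleted or contracted in its construction. So $D$ itself is straight with $Z=A$, and it satisfies (a).
\end{proof}

\section{From frames to augmentations}\label{sec:cases}

\subsection{Three or more new vertices: chains and collarettes}

Call a two-sided $H$-frame \emph{linear} if $A=\{w_1\}$ and $B=\{w_2,\dots,w_d\}$, where
\begin{itemize}
\item consecutive vertices $w_i$ are joined by digons, $w_1\to a$, and $b\to w_d$;
\item $P:=N^-(w_1)\cap(R-b)$ is non-empty, and no other $w_i$ has an in-neighbour in $R-b$;
\item $Q:=N^+(w_d)\cap(R-a)$ is non-empty, and no other $w_i$ has an out-neighbour in $R-a$.
\end{itemize}
Then $H$ consists of $D[R]$, the edges from $P-a$ to $a$, the edges from $b$ to $Q-b$, and the edge $(b,a)$ if $a\ne b$. Let $D^\circ$ be the subgraph of $D$ formed by $D[R]$, the bidirected path $w_1\dots w_d$, the edges $(w_1,a)$ and $(b,w_d)$, and the edges from $P$ to $w_1$ and from $w_d$ to $Q$.

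\begin{lemma}\label{lem:chain}
Suppose that there is a linear $H$-frame with $a\ne b$, and that $d\ge3$ or $P=\{a\}$. Then $D$ is a chain augmentation of $H$.
\end{lemma}
\begin{proof}
Start from $D^\circ$ and delete $(b,a)$ if present. If $P=\{a\}$, the bidirected path extends to $a$. Otherwise delete $(a,w_1)$ and all edges from $P$ to $a$, where present. If $w_1$ is now the only in-neighbour of $a$, contract $(w_1,a)$, so that the path ends in $a$. If not, $w_1$ is the new vertex of an in-split at $a$ that moves $(b,a)$ and the edges from $P-a$.

Treat the other end dually. The result is a chain augmentation of $H$ at the edge $(b,a)$, since by hypothesis the path has an inner vertex. Now apply \ref{C2}.
\end{proof}

\begin{theorem}\label{thm:three}
If $d\ge3$, then $D$ is a chain or collarette augmentation of $H$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exists} and duality, we may assume that some two-sided $H$-frame has $|A|\ge2$. Take $F$ and $z_0,\dots,z_k$ as in Lemma~\ref{lem:path}, so that $k\ge1$. The set $Z:=A-z_k$ has its in-neighbours in $B+b+z_k$ and its out-neighbours in $\{t,z_k\}$. Therefore
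\[
F':=\big((z_k,z_{k-1}),\{z_k\},a,B\cup Z,b\big)
\]
is a frame. In both quotients, the edges at $Z$ can contribute only the edge $(b,a)$. If $a\ne b$, they do so in both: for $F'$ through $(z_{k-1},z_k)$, and for $F$ because $z_0$ has an in-neighbour other than $z_1$. So $F'$ is an $H$-frame.

Its second side has size $d-1$, the maximum for a two-sided frame. So the dual of Lemma~\ref{lem:path} applies to $F'$. Together with what we know about $F$, it shows that $F'$ is linear, with $w_1=z_k$ and $w_2=z_{k-1}$. By Lemma~\ref{lem:chain} we may assume that $a=b$.

The vertex $a$ has an in-neighbour in $R$, as otherwise $w_1$ would be the only in-neighbour of $\{w_2,\dots,w_d,a\}$. Since $d_H^-(a)\ge2$, we can choose such an in-neighbour $p'$ with $P':=P-p'$ non-empty. From $D^\circ$ delete $(p',w_1)$ and the edges from $P'$ to $a$, where present. Dually, choose $Q'\subseteq Q$ and delete the corresponding edges. Call the result $K$.

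Shrink the bidirected path of $K$ to the single edge $(w_1,w_d)$. Then contract $w_1$ into its in-neighbour if $|P'|=1$, and $w_d$ into its out-neighbour if $|Q'|=1$. The resulting minor has at most $|V(H)|+2$ vertices, so by \ref{C2} it is not a basic augmentation of $H$. This forces $P'=\{p\}$ and $Q'=\{q\}$, where $p=q$ or $(p,q)\in E(H)$.

If $p=q$, then $K$ is a collarette augmentation of length $d-2$ at the digon $pa$. Otherwise delete $(p,q)$ from $K$. If $d_H^+(p)=2$, contract $p$ into $w_1$. If not, $w_1$ is the new vertex of an out-split at $p$ that moves $(p,a)$ and $(p,q)$. Treating $q$ dually gives a chain augmentation at $(p,q)$. In both cases \ref{C2} finishes the proof.
\end{proof}

\subsection{One new vertex: fans and wheels}

Call an edge $f$ of $D$ \emph{spare} if $H\minor D-f$. If $d\ge1$ and $f$ is spare, then $D-f$ is not $2$-strong, because $D$ covers $H$.

\begin{theorem}\label{thm:one}
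If $d=1$, then $D$ is a basic, chain or fan augmentation of $H$, or $D$ is an exceptional wheel with predecessor $H$.
\end{theorem}
\begin{proof}
Assume that $D$ is neither a basic nor a chain augmentation of $H$.

\begin{claim}\label{cl:one}
Let $(s,t)$ be spare with $N^+(s)=\{t,a\}$. Then $a\to s$, or $s$ and $a$ have a common in-neighbour. If $a\to s$, then $(a,s)$ is spare and $d^-(s)=2$. If $x$ is a common in-neighbour, then $(x,s)$ and $(x,a)$ are spare and $d^-(s)=d^-(a)=2$.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:sep} and \ref{C3}, the tuple $((s,t),\{s\},a,\emptyset,t)$ is an $H$-frame. If merging $s$ into $a$ created no loop or repeated edge, $D$ would be a basic augmentation. Let $f$ be one of the edges $(a,s)$, $(x,s)$, $(x,a)$ in the statement. The same tuple is a frame of $D-f$ with quotient $H$. So $f$ is spare, and its head has in-degree two by Lemma~\ref{lem:criterion}(i).
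\end{claimproof}

By Lemma~\ref{lem:exists} and duality, we may assume that there is an edge as in the claim. Suppose that $a\to s$, and write $N^-(s)=\{a,x\}$. If $x=t$, then $D$ contains a chain augmentation of $H$ at $(t,a)$, contrary to \ref{C2}. So $s\not\to x$, and the dual of the claim for $(a,s)$ shows that $s$ and $x$ have a common out-neighbour. Hence, after reversing all edges if necessary, there is a spare edge $(s,y)$ with $N^+(s)=\{y,a\}$ such that $s$ and $a$ have a common in-neighbour $x$.

Fix $x$ and $y$. Call $v$ a \emph{rim vertex} if $d^+(v)=d^-(v)=2$ and both $(x,v)$ and $(v,y)$ are spare edges. Its \emph{next} vertex is its out-neighbour other than $y$, and its \emph{previous} vertex is its in-neighbour other than $x$. By Claim~\ref{cl:one}, $s$ is a rim vertex.

Let $v$ be a rim vertex with next vertex $w$. We show that $w$ is a rim vertex if $x\to w$. By Claim~\ref{cl:one}, the edge $(x,w)$ is spare and $N^-(w)=\{x,v\}$. We have $w\not\to v$, since otherwise $N^-(\{v,w\})=\{x\}$, while $|V(D)|\ge4$. By the dual of the claim, $w$ and $v$ have a common out-neighbour, which must be $y$. Moreover, $(w,y)$ is spare and $d^+(w)=2$, as required. In particular, $s$ and $a$ are consecutive rim vertices.

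Now let $u,v$ be consecutive rim vertices, and let $w$ be the next vertex of $v$. Claim~\ref{cl:one} for $(v,y)$ gives $w\in\{x,u\}$, or $x\to w$, or $u\to w$. The last is impossible, as $N^+(u)=\{y,v\}$. So $w$ is $x$ or a rim vertex. Dually, the previous vertex of $u$ is $y$ or a rim vertex.

Extending $s,a$ in both directions, we obtain either a cycle of rim vertices, or a path $p_1\dots p_m$ of rim vertices with $m\ge2$ that is preceded by $y$ and followed by $x$. In the first case $x$ is the only in-neighbour of the cycle. So there is no further vertex, $x=y$, and $D$ is a wheel. In the second case $x\neq y$, and $p_1,\dots,p_m$ form a fan. The frame of the edge $(s,y)$ shows that $H$ is the wheel with one vertex fewer, or is obtained by shortening the fan by one.
\end{proof}

\subsection{Two new vertices: ladders, prisms and squared cycles}

\begin{theorem}\label{thm:two}
If $d=2$, then $D$ is a basic, chain or ladder augmentation of $H$, or $D$ is an exceptional prism or squared cycle with predecessor $H$.
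\end{theorem}
\begin{proof}
Assume that $D$ is neither a basic nor a chain augmentation of $H$. Call a spare edge $e=(s,t)$ \emph{good} if $d^+(s)=d^-(t)=2$. A good edge exists by Lemma~\ref{lem:exists}. For a good edge write $N^+(s)=\{t,a\}$ and $N^-(t)=\{s,b\}$. By Lemma~\ref{lem:sep} and \ref{C3}, the tuple $(e,\{s\},a,\{t\},b)$ is an $H$-frame.

The next three claims hold for every good edge, and we state them in $\widehat D$. By Lemma~\ref{lem:criterion}(ii), each corner has degree at least three and has an outer edge. An edge not incident with $s^+$ or $t^-$ is \emph{doubled} if it becomes parallel to another edge when $s^-$ is identified with $a^-$ and $t^+$ with $b^+$. Deleting a doubled non-matching edge does not change the quotient, so such an edge is spare.

\begin{claim}\label{cl:doubled}
Let $f$ be a doubled non-matching edge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some corner incident with $f$ has degree three or has $f$ as its only outer edge.
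\item If a corner incident with $f$ has degree three and an outer edge other than $f$, then $f$ is a cross edge and is good.
\end{enumerate}
\end{claim}
\begin{claimproof}
Part (i) is Lemma~\ref{lem:criterion}(ii) for $D-f$.

For (ii), by duality let the corner be $v\in\{t^+,b^+\}$, and let $vy$ be that outer edge. Delete $f$ and bicontract $v$, which identifies $t^-$ with $y$. This gives a minor $K$ of $D$ with $|V(H)|+1$ vertices. In $\widehat D-f-e$ the vertices $v$ and $t^-$ are adjacent and have degree two, so bicontracting either has the same result. Hence $K$ has a frame with edge $e$, sides $\{s\}$ and $\emptyset$, and quotient isomorphic to $H$.

By \ref{C1} and Lemma~\ref{lem:criterion}(i), one of $s^-$ and $a^-$ has degree at most two in $\widehat K$. The bicontraction did not change their degrees. So one of them is an end of $f$ and has degree three in $\widehat D$. Thus $f$ is a spare cross edge whose ends have degree three.
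\end{claimproof}

\begin{claim}\label{cl:cross}
If there are at least two cross edges, then every non-matching cross edge is good. No two cross edges have a common end.
\end{claim}
\begin{claimproof}
If there are at least two, each is doubled, and both parts of Claim~\ref{cl:doubled} apply to the non-matching ones. Of two cross edges with a common end, one is non-matching and hence good. But the common end also has an outer edge, so its degree is at least four, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:common}
The only common neighbour of $s^-$ and $a^-$ is $s^+$. Dually, the only common neighbour of $t^+$ and $b^+$ is $t^-$.
\end{claim}
\begin{claimproof}
Let $x\ne s^+$ be a common neighbour of $s^-$ and $a^-$. By Claim~\ref{cl:cross}, the edges $xs^-$ and $xa^-$ are outer. Let $xv$ be one of them that is non-matching. As $v$ has at most one cross edge, Claim~\ref{cl:doubled}(i) shows that $v$ has degree three. By Claim~\ref{cl:doubled}(ii), its edge other than $xv$ and $s^+v$ is a cross edge. If this held for both $v=s^-$ and $v=a^-$, we would have $d_H^-(a)=1$. So for every good edge and every such $x$,
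\begin{equation}\label{eq:matching}
\text{one of $xs^-$ and $xa^-$ is a matching edge.}
\end{equation}
Thus $x=a^+$. It follows that $a\ne b$ and that $N^-(s)$ is $\{a,t\}$ or $\{a,b\}$. In the first case the frame is linear with $P=\{a\}$, where $Q\neq\emptyset$ because $t^+$ has an outer edge. Then Lemma~\ref{lem:chain} contradicts our assumption.

So $N^-(s)=\{a,b\}$. Delete $(b,t)$ and contract $t$ into $s$. The resulting digraph $K$ has the frame $((a,s),\emptyset,a,\{s\},b)$ with quotient $H$, so $(b,t)$ is spare. We have $d^+_K(s)\ge2$, so \ref{C1} and the dual of Lemma~\ref{lem:criterion}(i) give $d_K^+(b)=1$. Hence $N^+_D(b)=\{t,s\}$, and $(b,t)$ is good. Contracting $(b,s)$ in $K$ gives $H$ together with the edge $(a,b)$. By \ref{C3} this edge already belongs to $H$, and therefore to $D$. Now $a^+$ is joined to both $b^-$ and $s^-$ by non-matching edges. This contradicts \eqref{eq:matching} for the good edge $(b,t)$.
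\end{claimproof}

There is a doubled edge, since otherwise $D$ would be a basic augmentation of $H$. By Claim~\ref{cl:common} it is a cross edge. So by Claim~\ref{cl:cross} there are exactly two cross edges, and they are disjoint. Every good edge $(s,t)$ is therefore of exactly one of the following kinds, and a single cross edge determines which.
\begin{enumerate}
\item[($\alpha$)] The cross edges are $t^+s^-$ and $b^+a^-$. Then $(t,s)$ is good, and either $a=b$ or $(b,a)$ is good.
\item[($\beta$)] The cross edges are $t^+a^-$ and $b^+s^-$. Then $(t,a)$ and $(b,s)$ are good.
\end{enumerate}
In both cases $s^-$ and $t^-$ have a common neighbour other than $s^+$. So $(s,a)$ is not good, by Claim~\ref{cl:common} for that edge. Thus no two good edges have the same tail, and dually no two have the same head.

\emph{Case 1: some good edge $(s,t)$ is of kind $(\beta)$.} The other in-neighbour of the head of $(t,a)$ is $s$, and $s\to t$. So $(t,a)$ is also of kind $(\beta)$. Following good edges, we obtain a cycle $v_0\dots v_{n-1}v_0$ with $N^+(v_i)=\{v_{i+1},v_{i+2}\}$ for all $i\in\mathbb Z_n$. As $D$ is strong, $D\cong C_n^2$, and $n=|V(D)|\ge5$. The good edge is a rung, so $H\cong C^2_{n-2}$.

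\emph{Case 2: all good edges are of kind $(\alpha)$.} Then the good edges form pairwise disjoint \emph{good digons}. For a good edge $(x,y)$ put $\sigma(x,y):=(x',y')$, where $x'$ is the other out-neighbour of $x$ and $y'$ is the other in-neighbour of $y$. By $(\alpha)$, either $x'=y'$, or $x'y'$ is a good digon and $\sigma(y',x')=(y,x)$.

Starting from a good edge, form a maximal sequence of distinct good edges $(x_i,y_i)$ with $\sigma(x_i,y_i)=(x_{i+1},y_{i+1})$. No digon occurs in both directions. Indeed, $(x_j,y_j)=(y_i,x_i)$ with $i<j$ implies $(x_{j-1},y_{j-1})=(y_{i+1},x_{i+1})$. Repeating this leads to $x_\ell=y_\ell$ or $x_{\ell+1}=y_\ell$ for some $\ell$, and both are impossible.

If the sequence closes up cyclically, its vertices form a prism and have no further out-neighbours. So $D$ is this prism, and $H$ is its predecessor.

Otherwise number the sequence from $1$ to $m$. Then $\sigma(x_m,y_m)=(v,v)$ and $\sigma(y_1,x_1)=(u,u)$ for some vertices $u,v$. We check that $v$ lies in no good digon $vv'$; the argument for $u$ is the same. If it did, $\sigma(v,v')$ would have first entry $y_m$, and $\sigma(v',v)$ would have second entry $x_m$. The other entries would then also lie in $\{x_m,y_m\}$. As $N^+(x_m)=\{y_m,v\}$, this gives $y_m\to v'$ and $N^+(v')\subseteq\{v,x_m,y_m\}$. So $\{x_m,y_m,v,v'\}$ would have no out-neighbour, although $|V(D)|\ge5$.

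Hence the vertices $x_i,y_i$ form a ladder with terminals $u,v$. If $m=1$, then $u\ne v$ because $D$ is $2$-strong. The frame of $(x_1,y_1)$ shows that $H$ is obtained by shortening this ladder by one. So $D$ contains a ladder augmentation of $H$, and \ref{C2} applies.
\end{proof}

\section{Proof of the splitter theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $d=0$, then by Lemma~\ref{lem:exists} the digraph $D$ arises from $H$ by adding an edge. The other cases are Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Choose $K$ with $H\minor K$ such that $D$ covers $K$, and apply Theorem~\ref{thm:cover}. Part (i) follows from the last paragraph of Section~\ref{sec:preserve}. For (ii), every non-basic augmentation contains a digon. A chain or collarette has a vertex with only two neighbours. The terminals of a ladder or fan separate it from all remaining vertices, if there are any.
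\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitter}(ii)]
By Theorem~\ref{thm:cover} and Lemma~\ref{lem:base}, an exceptional digraph covers only its predecessor. That predecessor is exceptional or has no proper $2$-strong minor.
\end{proof}

In particular, all $2$-strong minors of an exceptional digraph lie in $\Base$. To bypass the exceptional digraphs, we show that an augmentation of one can essentially be performed on its predecessor first.

\begin{lemma}\label{lem:bypass}
Let $D$ be an augmentation of an exceptional digraph $K\not\cong W_3$ with predecessor $K^-$. Then $D$ has a proper $2$-strong minor $L$ with $K^-\minor L$ such that either $L\notin\Base$, or $L\cong W_3$ and $|E(D)|=11$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:base}, any augmentation of $K^-$ that is a proper minor of $D$ will do. By the same lemma, $K$ has no fan and no ladder of positive length. A split is possible only at the hub of a wheel. This leaves three cases.

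\emph{Case 1: the augmentation is not basic and uses no split.} It then replaces an edge or digon on two vertices $u,v$. Choose a rim vertex or a rung of $K$ that avoids $u$ and $v$. The corresponding reduction from $K$ to $K^-$ can be carried out in $D$. After deleting any new copies of the replaced edges, we have an augmentation of $K^-$.

\emph{Case 2: $K$ is a squared cycle or a prism, and $D=K+(s,v)$.} Let $(s,t)$ be the rung with tail $s$, and write $N_K^+(s)=\{t,a\}$. Delete $(s,t)$ from $D$ and contract $t$ into its remaining in-neighbour. The result $L$ has the frame $((s,v),\{s\},a,\emptyset,v)$ with quotient $K^-$. Both $s$ and $a$ still have two in-neighbours, so $L$ is $2$-strong by Lemma~\ref{lem:criterion}(i).

The digraph $L$ has one vertex more than $K^-$. If $L\in\Base$, then by Lemma~\ref{lem:base} and Theorem~\ref{thm:splitter}(ii) both $L$ and $K^-$ are wheels. As all in-degrees of $K^-$ are two, this means that $K^-\cong\Tri$, $L\cong W_3$ and $K\cong C_5^2$. So $|E(D)|=11$.

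\emph{Case 3: $K=W_n$ with $n\ge4$, and the augmentation is basic or uses a split.} To \emph{suppress} a rim vertex is to delete its two spokes, whether moved or not, and contract it along the rim.

Without a split, an edge $(u,v)$ is added between rim vertices. Suppress an inner vertex of the $v$-$u$-path on the rim if there is one, and otherwise any rim vertex other than $u,v$. Then $(u,v)$ is still not a rim edge, so we obtain a basic augmentation of $W_{n-1}$.

With one split, the new edge or path ends in one rim vertex $w$. Choose three rim vertices, including $w$, of which exactly two are ends of moved edges. Suppressing a fourth rim vertex gives an augmentation of $W_{n-1}$.

With two splits, both are at the hub and the augmentation is basic. A split stops being valid only if fewer than two moved edges, or no unmoved edge, remain. As $n\ge4$, this rules out at most two rim vertices for each split. So some rim vertex can be suppressed, unless $n=4$, the in-split moves the edges from two rim vertices $r,r'$, and the out-split moves the edges to the other two. In that case suppress $r$ and contract the new vertex of the in-split into $r'$. This gives a basic augmentation of $W_3$ with one split.
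\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitter}(i)]
We use induction on $|E(D)|$ and may assume that $D\not\cong H$. As $D$ is not exceptional, Theorem~\ref{thm:cover} shows that it is an augmentation of every digraph that it covers. So it suffices to find a digraph $K$ covered by $D$, with $H\minor K$, that is not exceptional, or is isomorphic to $H$, or is isomorphic to $W_3$. In the first case we apply induction to $K$. In the last case $H$ is $W_3$ or $\Tri$, and the step from $\Tri$ to $W_3$ is allowed.

Take any $K$ covered by $D$ with $H\minor K$, and suppose that it has none of the three properties. Then $H\minor K^-$ by Theorem~\ref{thm:splitter}(ii). Let $L$ be given by Lemma~\ref{lem:bypass}, and choose $K'$ covered by $D$ with $L\minor K'$. If $L\notin\Base$, then $K'$ is not exceptional. Otherwise $L\cong W_3$ and $|E(K')|\le10$. If $K'$ is then exceptional, it is a wheel by Theorem~\ref{thm:splitter}(ii), and so it is $W_3$, since $W_4$ has twelve edges. Hence $K'$ is as required.
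\end{proof}

\begin{remark}\label{rem:first}
The special first step cannot be dropped. Let $T:=C_5^2+(0,4)$. Every proper $2$-strong minor of $T$ is a minor of some $T-f$, and we use Lemma~\ref{lem:sep} to list them. For $f=(0,4)$ we get $C_5^2$. For $f=(0,1)$ and $f=(3,4)$, one contraction gives $W_3$. For every other $f$, two contractions are possible and leave three vertices. So the proper $2$-strong minors of $T$ are $C_5^2$, $W_3$ and $\Tri$, and none of them is an augmentation. Moreover, $T$ has only one digon, while every augmentation of $\Tri$ has at least two. Thus $T$ is not exceptional and has $\Tri$ as a minor, but no augmentation of $\Tri$ is a minor of $T$.
\end{remark}

\end{document}
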